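\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\leb}{\mathcal{L}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\area}{\mathfrak{a}}
\DeclareMathOperator{\CBB}{CBB}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\diam}{diam}
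\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Bounded isoperimetric profile on $\CBB(0)$ spaces]{A short proof of the structure theorem for nonnegatively curved Alexandrov spaces with bounded isoperimetric profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antonelli and Pozzetta showed that four properties of a noncompact, non-collapsed Alexandrov space of nonnegative curvature coincide: linear volume growth, convergence to a cylinder at infinity, boundedness of the isoperimetric profile, and lying within bounded distance of a ray or a line. They also showed that the profile is eventually constant exactly when the space is a cylinder outside a bounded set, and they found the large isoperimetric sets in that case.

We give a short proof of the whole statement. The geometric part rests on one monotone quantity, the horizontal part of the distance with respect to a horofunction. The isoperimetric part rests on the Poincar\'e inequality and on an explicit calibration. No existence or regularity theory for isoperimetric sets is needed.
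\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be an $N$-dimensional Alexandrov space of nonnegative curvature, or $\CBB(0)$ space. Complete manifolds of nonnegative sectional curvature and Euclidean convex bodies are the basic examples. Volume is measured by the Hausdorff measure $\haus^N$, and the \emph{isoperimetric profile} of $X$ is
\[
I(V):=\inf\{\Per(E)\ :\ E\subset X\text{ Borel},\ \haus^N(E)=V\}.
\]
A set attaining this infimum is \emph{isoperimetric}. By a \emph{cylinder} we mean a metric product $\R\times K$ with $K$ compact. A \emph{limit at infinity} of $X$ is a pointed Gromov--Hausdorff limit of $(X,p_i)$, where the points $p_i$ diverge.

\medskip

Busemann functions have governed the study of open nonnegatively curved spaces since \cite{CG,Sharafutdinov}. Sormani \cite{Sormani} applied them to manifolds of linear volume growth. On the isoperimetric side, large minimizers in cylinders were identified in \cite{DS,RV,Castro}, and unbounded convex bodies were treated in \cite{RV,LRV}. Antonelli and Pozzetta joined the two subjects in the following theorem \cite[Theorem 1.1]{AP}, which is the result we reprove.

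\begin{theorem}[Antonelli--Pozzetta; cf.\ Corollary \ref{cor:equiv} and Theorem \ref{thm:rigid}]\label{thm:main}
Let $X$ be a noncompact $\CBB(0)$ space of dimension $N\ge2$ whose unit balls all have volume at least $v_0>0$, and fix $o\in X$. These five conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\limsup_{r\to\infty}\haus^N(B_r(o))/r<\infty$.
\item Every limit at infinity of $X$ is a cylinder.
\item Some limit at infinity of $X$ is a cylinder.
\item $I$ is bounded on $(0,\infty)$.
\item $X$ is a cylinder, or it has one end and lies within bounded distance of a ray.
\end{enumerate}
When they hold, all limits at infinity are isometric to $\R\times K$ for one compact $\CBB(0)$ space $K$, unique up to isometry.

The next three conditions, in which subsets carry the restricted distance, are also equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $I$ is constant on some half-line $[V_0,\infty)$.
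\item $X$ is a cylinder, or there is an isoperimetric set $A$ with $\partial A$ a $\CBB(0)$ space and $X\setminus A$ isometric to $[0,\infty)\times\partial A$.
\item $X$ is a cylinder, or there is a bounded open set $A$ with $X\setminus A$ a $\CBB(0)$ space isometric to $[0,\infty)\times\partial A$.
\end{enumerate}
When they hold, isoperimetric sets exist for every sufficiently large volume $V$. If $X=\R\times K$, they are the translates of a slab $(0,a)\times K$. Otherwise there is exactly one, and it has the form $\{\dist(\cdot,A)<b_V\}$.
\end{theorem}

Uniqueness is meant up to null sets. As in \cite{AP}, the isoperimetric set in (2) is taken bounded and open. Such a representative always exists \cite{APP}, a fact that plays no role in our proof. The other results of \cite{AP}, on existence of minimizers when (1) fails and on surfaces, are not treated here.

The proof of (iii)$\Rightarrow$(v) in \cite{AP} goes through the asymptotic cone and a series of angle estimates and rescalings. The isoperimetric statements are obtained there from the theory of $\RCD$ spaces. The tools include regularity of minimizers, decomposition of minimizing sequences, concavity of the profile, mean curvature barriers, a Gauss--Green formula, a Kasue-type rigidity theorem, and symmetrization. Zhu \cite{Zhu} later proved the equivalence of (i), (ii) and (v) on non-collapsed manifolds of nonnegative Ricci curvature, using the almost splitting theorem. The proof below uses none of these tools and no result of \cite{AP}. Its inputs are the standard facts listed in Section \ref{sec:prelim}.

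\medskip

The strategy is as follows. For a horofunction $F$, consider the horizontal part of the distance,
\[
\rho(x,y)^2:=|xy|^2-(F(x)-F(y))^2 .
\]
When one point moves along a ray on which $F$ grows with unit speed, $\rho^2$ is concave and nonnegative, and therefore nondecreasing. If a limit at infinity is a cylinder, any two points can be pushed along such rays into its cross-section, so $\rho$ is bounded on all of $X$. This gives (ii) and (v). The same monotonicity yields the next statement, which reduces (1)$\Rightarrow$(2) to the equality case of a volume comparison.

\begin{theorem}[cf.\ Theorems \ref{thm:neck} and \ref{thm:structure}, Propositions \ref{prop:profile} and \ref{prop:volrigid}]
Let $X$ be as in Theorem \ref{thm:main}. Suppose that \textup{(iii)} holds and that $X$ is not a cylinder. Then $X$ carries a convex $1$-Lipschitz function $F$ with compact sublevel sets and with the following properties.
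\begin{itemize}
\item The function $m(t):=\haus^N(\{F<t\})$ is convex, $I(m(t))\le m'_+(t)$ whenever $m(t)>0$, and $\lim_{V\to\infty}I(V)=\lim_{t\to\infty}m'_+(t)<\infty$.
\item If $m$ is eventually affine, then $\{F\ge t\}$ is isometric to $[0,\infty)\times\{F=t\}$ for large $t$.
\end{itemize}
\end{theorem}

Finally, the large isoperimetric sets of a cylinder or half-cylinder are found by testing the perimeter against a single family of functions of one variable.

Several ideas are borrowed.
\begin{itemize}
\item The concavity behind $\rho$ is familiar from proofs of the splitting theorem. The resulting expansion along rays is the reverse of Sharafutdinov's contraction \cite{Sharafutdinov}.
\item Splitting of limits at infinity appears in \cite[Appendix G]{KL} and in \cite{AP}.
\item From \cite[Lemma 3.8 and Theorem 3.10]{AP} we keep two ideas: a long geodesic leaving a cylindrical region must be almost vertical, and cross-sections can be compared by maps in both directions.
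\item The first step of (iv)$\Rightarrow$(iii) is the argument of Coulhon and Saloff-Coste \cite{CSC}, on which \cite{LRV,AP} also rely.
\item Proposition \ref{prop:volrigid} is an easy instance of Lipschitz--volume rigidity, and we prove it directly. The ball comparison is in the spirit of \cite{LR,Li}. The passage from an almost everywhere bound to a Lipschitz bound is standard, see for example \cite{LPQ}.
\item Inequality \eqref{eq:calib} is a dual form of the classical lower bound for the perimeter in terms of the volumes of slices, see \cite{Milman}.
\end{itemize}

\medskip
\noindent\textbf{Organization.} Section \ref{sec:prelim} lists the results we quote. Section \ref{sec:structure} proves the first half of Theorem \ref{thm:main}, and Section \ref{sec:isop} proves the second. Appendix \ref{app:cyl} contains the calibration in cylinders.

\section{Preliminaries}\label{sec:prelim}

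\subsection{Comparison and limits of $\CBB(0)$ spaces}

We write $|xy|$ for the distance. Geodesics are shortest paths, with unit speed unless stated otherwise. A $\CBB(0)$ space is a proper geodesic space in which, for every point $y$ and every geodesic $\sigma$,
\begin{equation}\label{eq:concave}
t\mapsto|y\sigma(t)|^2-t^2\quad\text{is concave.}
\end{equation}
Consequently, two constant speed geodesics $c,c'$ on $[0,1]$ with $c(0)=c'(0)$ satisfy
\begin{equation}\label{eq:fan}
|c(\lambda)c'(\lambda)|\ge\lambda\,|c(1)c'(1)|\qquad\text{for }\lambda\in[0,1].
\end{equation}

A map $\psi$, not necessarily continuous, is \emph{noncontracting} if $|\psi(x)\psi(y)|\ge|xy|$ for all $x,y$. Its inverse is $1$-Lipschitz, so $\psi$ does not decrease Hausdorff outer measures. The following facts are in \cite[Chapters 1, 8 and 10]{BBI}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:compact} If $X$ is a finite dimensional $\CBB(0)$ space, every sequence $(X,p_i)$ subconverges to a pointed $\CBB(0)$ space. Geodesics starting within bounded distance of $p_i$, and $1$-Lipschitz functions vanishing at $p_i$, subconverge along with it.
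\item\label{F:split} If a $\CBB(0)$ space contains a line $\ell$, it is isometric to $\R\times Z$, with $Z$ a $\CBB(0)$ space and $\ell(t)=(t,z_0)$.
\item\label{F:self} A noncontracting map of a compact metric space into itself is a surjective isometry.
\end{enumerate}
The components of a geodesic in a product are constant speed geodesics. Hence exactly two rays issue from each point of a cylinder $\R\times K$. Moreover the cylinder determines $K$, which is its set of lines with the Hausdorff distance.

\subsection{Volume and perimeter}

Let $\lip u(x):=\limsup_{y\to x}|u(y)-u(x)|/|xy|$. For $U$ open, $\Per(E,U)$ is the infimum of $\liminf_n\int_U\lip u_n$ over all locally Lipschitz $u_n\to\chi_E$ in $L^1_{\rm loc}(U)$. Truncating, we may take $0\le u_n\le1$. If $\Per(E):=\Per(E,X)$ is finite, then $\Per(E,\cdot)$ extends to a Borel measure \cite{Miranda}.

On a $\CBB(0)$ space of dimension $n\ge1$ we use two more facts.
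\begin{enumerate}[label=(F\arabic*),start=4]
\item\label{F:BG} The ratio $\haus^n(B_r(x))/(\omega_nr^n)$ lies in $(0,1]$ and is nonincreasing in $r$. For almost every $x$ it tends to $1$ as $r\to0$. On the product with $\R$ one has $\haus^{n+1}=\leb\otimes\haus^n$. See \cite{BGP,OS}.
\item\label{F:P} For a ball $B$ of radius $r$ and a locally Lipschitz $u$ with mean $u_B$ on $B$, one has $\int_B|u-u_B|\le C_nr\int_{2B}\lip u$. See \cite[Theorem 1.2]{Rajala}, which applies by \cite{Petrunin}.
\end{enumerate}

From now on $X$ is as in Theorem \ref{thm:main}. Letting $u\to\chi_E$ in \ref{F:P} gives
\begin{equation}\label{eq:relisop}
2\,\haus^N(E\cap B)\,\haus^N(B\setminus E)\le C_N\,r\,\haus^N(B)\Per(E,2B).
\end{equation}
In particular, $\chi_E$ is almost everywhere constant on any connected open set where $\Per(E,\cdot)$ vanishes.

If $g$ is $1$-Lipschitz, the functions $\min\{1,(t+h-g)^+/h\}$ show that
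\begin{equation}\label{eq:mink}
\Per(\{g\le t\})\le\liminf_{h\downarrow0}h^{-1}\haus^N(\{t\le g\le t+h\}).
\end{equation}
By \ref{F:BG}, the volume of $B_r(o)$ is continuous in $r$, and it takes every positive value because $X$ has infinite volume. Thus \eqref{eq:mink} and \ref{F:BG} give
\begin{equation}\label{eq:balls}
I\big(\haus^N(B_r(o))\big)\le N\haus^N(B_r(o))/r\le N\omega_Nr^{N-1}.
\end{equation}
In particular $I$ is bounded on bounded intervals.

\section{Height functions and asymptotically cylindrical spaces}\label{sec:structure}

\begin{definition}
Let $F\colon X\to\R$ be $1$-Lipschitz. An \emph{$F$-ray} is a ray $\sigma$ with $F(\sigma(t))=F(\sigma(0))+t$ for all $t\ge0$. We call $F$ a \emph{height function} if it is convex along geodesics and an $F$-ray issues from every point. We then set
\[
\rho(x,y):=\sqrt{|xy|^2-(F(x)-F(y))^2},
\]
and call $\sup_{X\times X}\rho$ the \emph{width} of $F$.
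\end{definition}

\begin{lemma}[Monotonicity]\label{lem:key}
Let $F$ be a height function, $\sigma$ an $F$-ray, and $y\in X$. Then $\rho(\sigma(t),y)^2$ is nondecreasing in $t$, and $\rho(\sigma(t),y)^2/t$ is nonincreasing.
\end{lemma}

\begin{proof}
The function $\rho(\sigma(t),y)^2$ differs from $|y\sigma(t)|^2-t^2$ by an affine function of $t$, so it is concave by \eqref{eq:concave}. Every nonnegative concave function on $[0,\infty)$ has both properties.
\end{proof}

Applying the lemma in each variable, we find that any two $F$-rays $\sigma,\tau$ satisfy
\begin{equation}\label{eq:mono}
\rho(\sigma(0),\tau(0))\le\rho(\sigma(s),\tau(t))\le|\sigma(s)\tau(t)|\qquad\text{for all }s,t\ge0.
\end{equation}
Choose an $F$-ray $\sigma_x$ from each point $x$, and put $S_h(x):=\sigma_x(h)$ for $h\ge0$. This map raises $F$ by $h$ and does not decrease $\rho$. Hence \emph{$S_h$ is noncontracting}.

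\begin{lemma}\label{lem:horo}
Let $p_i$ diverge, and suppose that $|op_i|-|xp_i|\to F(x)$ for every $x$. Then $F$ is a height function, and every limit of geodesics from $x$ to $p_i$ is an $F$-ray.
\end{lemma}

\begin{proof}
The approximating functions are $1$-Lipschitz and grow with unit speed along geodesics towards $p_i$. This gives the $F$-rays. Moreover $F(x)=\lim_i(|op_i|^2-|xp_i|^2)/(2|op_i|)$. By \eqref{eq:concave}, along a geodesic the $i$-th term becomes convex after adding $t^2/(2|op_i|)$. So $F$ is convex.
\end{proof}

\begin{lemma}\label{lem:split}
Let $Y$ be $\CBB(0)$, and let $\ell\colon\R\to Y$ and $f\colon Y\to\R$ be $1$-Lipschitz with $f(\ell(t))=t$. Then $Y=\R\times Z$ and $f(t,z)=t$.
\end{lemma}

\begin{proof}
The curve $\ell$ is a line, so \ref{F:split} applies. Let $s\to\pm\infty$ in $|f(t,z)-s|\le\sqrt{(t-s)^2+|zz_0|^2}$.
\end{proof}

\begin{theorem}\label{thm:neck}
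Every limit at infinity of $X$ splits off a line. If one of them is a cylinder, then $X$ has a height function of finite width.
\end{theorem}

\begin{proof}
Let $(X,p_i)\to(Y,y)$ with $p_i$ diverging. We pass to subsequences freely. Thus we may assume that the function $F$ of Lemma \ref{lem:horo} exists, and that $F-F(p_i)$ converges to a $1$-Lipschitz function $f$ on $Y$.

Fix $x\in X$, and let geodesics $\sigma_i$ from $x$ to $p_i$ converge to an $F$-ray $\sigma$. With $r_i:=|xp_i|$, inequality \eqref{eq:fan} gives
\[
|p_i\sigma(r_i)|/r_i\le|\sigma_i(1)\sigma(1)|\to0 .
\]
Since $F(\sigma(r_i))=F(x)+r_i$ and $r_i/|op_i|\to1$, it follows that
\begin{equation}\label{eq:sublinear}
\lambda_i:=F(p_i)/|op_i|\to1,\qquad|p_iq_i|/|op_i|\to0,
\end{equation}
where $q_i$ is the point of $\sigma$ with $F(q_i)=F(p_i)$.

Let $\alpha_i$ be a geodesic from $p_i$ to $o$. Since $F$ is convex and $F(o)=0$,
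\begin{equation}\label{eq:down}
F(\alpha_i(s))\le F(p_i)-\lambda_is\qquad\text{for }0\le s\le|op_i|.
\end{equation}
Hence $\alpha_i$ converges to a ray $\alpha$ from $y$ with $f(\alpha(s))=-s$. Likewise, $F$-rays from $p_i$ converge to a ray $\beta$ from $y$ with $f(\beta(s))=s$. By Lemma \ref{lem:split}, $Y=\R\times Z$ and $f(t,z)=t$.

Now suppose that $Y$ is a cylinder. Then $\alpha$ and $\beta$ are the only rays from $y$. So $Z$ contains no ray from its base point, and is therefore compact.

We claim that $M_i:=|p_iq_i|$ is bounded. Otherwise, along a subsequence, geodesics $\tau_i$ from $p_i$ to $q_i$ converge to a ray from $y$. Convexity of $F$ gives $f\le0$ on this ray, so the ray is $\alpha$. Thus $\eps_i:=|\tau_i(1)\alpha_i(1)|\to0$. For large $i$ we have $1\le M_i\le|op_i|$ by \eqref{eq:sublinear}, and then $|q_i\alpha_i(M_i)|\le\eps_iM_i$ by \eqref{eq:fan}. Using \eqref{eq:down} we obtain
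\[
F(q_i)\le F(p_i)-(\lambda_i-\eps_i)M_i<F(p_i),
\]
which contradicts the choice of $q_i$.

So $q_i$ subconverges to a point of $\{f=0\}=\{0\}\times Z$. Repeat the construction for a second point $x'$, obtaining points $q_i'$. By \eqref{eq:mono},
\[
\rho(x,x')\le\lim_i|q_iq_i'|\le\diam Z .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:structure}
Suppose that $X$ has a height function $F$ of width $D<\infty$. Then one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ is a cylinder.
\item $X$ has one end and $F$ has compact sublevel sets. After normalizing $\min F=0$, any $F$-ray $\gamma$ from a minimum point satisfies $|x\,\gamma(F(x))|\le D$ for all $x\in X$.
\end{enumerate}
In both cases there is a compact $\CBB(0)$ space $K$ such that every limit at infinity is isometric to $\R\times K$.
\end{theorem}

\begin{proof}
Suppose first that $\inf F=-\infty$. Take $F$-rays from points $x_i$ with $F(x_i)\to-\infty$, and parametrize them by the value of $F$. They all cross $\{F=0\}$, which has diameter at most $D$, so they subconverge to a line. By Lemma \ref{lem:split}, $X=\R\times K$ and $F(t,z)=t$. Then $\rho$ is the distance between the projections to $K$, so $K$ is compact. All limits at infinity are isometric to $X$.

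Suppose now that $\inf F>-\infty$. Since $|xo|\le D+|F(x)-F(o)|$, the sublevel sets of $F$ are compact. Normalize $F$ and choose $\gamma$ as in (b). Then $|x\,\gamma(F(x))|=\rho(x,\gamma(F(x)))\le D$. Every point of $\{F>t+D\}$ is joined to $\gamma$ by a geodesic inside $\{F>t\}$, so $X$ has one end.

Let $Y$ be the limit of $X$ along diverging points $p_i$, and put $t_i:=F(p_i)\to\infty$. Along a subsequence, $F-t_i$ converges to a function $f$ and $\gamma(t_i+\cdot)$ converges to a line. By Lemma \ref{lem:split}, $Y=\R\times Z$ and $f(t,z)=t$.

The level sets $\{F=t_i\}\subset\overline B_D(p_i)$ converge to $\{0\}\times Z$. Indeed, their limit points lie in $\{f=0\}$. Conversely, for $\eps>0$, points approximating $(-\eps,z)$ reach the level $t_i$ along $F$-rays in time close to $\eps$. In particular $Z$ is compact.

Let $Z'$ and $t_i'$ come from a second diverging sequence. We may assume $t_i<t_i'<t_{i+1}$. The maps $S_h$ give noncontracting maps
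\[
\{F=t_i\}\to\{F=t_i'\}\to\{F=t_{i+1}\}.
\]
Their limits along a free ultrafilter are noncontracting maps $Z\to Z'$ and $Z'\to Z$. By \ref{F:self}, both compositions are surjective isometries. Hence so are the two maps.
\end{proof}

\begin{corollary}\label{cor:equiv}
Conditions \textup{(i)--(v)} of Theorem \ref{thm:main} are equivalent. They imply that $X$ has a height function of finite width, and that the limit at infinity and its cross-section are unique.
\end{corollary}

\begin{proof}
By \ref{F:compact}, (ii) implies (iii). By Theorems \ref{thm:neck} and \ref{thm:structure}, (iii) implies (ii), (v) and the last sentence. Under (v), the ball $B_r(o)$ is covered by $O(r)$ balls of a fixed radius, so (i) holds by \ref{F:BG}. By \eqref{eq:balls}, (i) implies (iv).

It remains to prove (iv)$\Rightarrow$(iii). Suppose $I<C_0$. We first find $\Lambda>0$ such that
\begin{equation}\label{eq:thin}
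\text{for every }r>0\text{ there is }x\in X\text{ with }\haus^N(B_r(x))<\Lambda r .
\end{equation}
Given $V>0$, take $E$ of volume $V$ with $\Per(E)\le C_0$. If all balls $B$ of radius $r$ have volume at least $2V$, then \eqref{eq:relisop} gives $\haus^N(E\cap B)\le C_Nr\Per(E,2B)$. Sum this over the balls centered at a maximal $r$-separated set, whose doubles have bounded overlap by \ref{F:BG}. The result is $V\le C_1r$, with $C_1=C_1(N,C_0)$. This fails for $V=2C_1r$, so \eqref{eq:thin} holds with $\Lambda=4C_1$.

Fix an integer $k>20\Lambda/v_0$ and put $L:=5k$. Apply \eqref{eq:thin} with $r=2nL$, where $n$ is a positive integer. The ball $B_r(x)$ contains $n$ disjoint balls of radius $L$ centered on a ray from $x$. At least $n/2$ of them have volume at most $4\Lambda L$. Since $n$ is arbitrary and $X$ is proper, there are diverging points $p_i$ with
\[
\haus^N(B_L(p_i))\le4\Lambda L=20\Lambda k .
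\]
By Theorem \ref{thm:neck}, $(X,p_i)$ subconverges to a product $\R\times Z$.

If $Z$ were noncompact, the limit would contain a Euclidean half-plane with the base point at the origin. Approximate its points $(3a,3b)$, for integers $0\le a,b<k$. For large $i$ this produces $k^2$ disjoint unit balls in $B_L(p_i)$. Then $k^2v_0\le20\Lambda k$, contrary to the choice of $k$. So $Z$ is compact.
\end{proof}

\section{Isoperimetric rigidity}\label{sec:isop}

In the next two propositions $X$, $F$, $D$ and $\gamma$ are as in case (b) of Theorem \ref{thm:structure}. We put $m(t):=\haus^N(\{F<t\})$.

\begin{proposition}\label{prop:profile}
The function $m$ is convex, and $\mathfrak V:=\lim_{t\to\infty}m_+'(t)$ is finite. Moreover
\[
\Per(\{F<t\})\le m_+'(t)\le\mathfrak V\quad\text{for all }t,\qquad\lim_{V\to\infty}I(V)=\mathfrak V .
\]
\end{proposition}

\begin{proof}
Since $S_h$ is noncontracting, the volumes of $\{F=t\}$ and of $\{t<F<t+s\}$ are nondecreasing in $t$. Only countably many level sets can have positive volume, so all of them are null. Hence $m$ is continuous with nondecreasing increments, and thus convex.

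For an integer $j\ge0$, the slab $\Sigma_j:=\{j<F<j+1\}$ lies in $B_j:=B_{D+1}(\gamma(j))$. Therefore $\mathfrak V=\lim_j\haus^N(\Sigma_j)$ is finite. The perimeter bound is \eqref{eq:mink}. Since $m$ takes every positive value, $I\le\mathfrak V$.

For the lower bound we first show that every set $E$ of finite volume satisfies
\begin{equation}\label{eq:slab}
\haus^N(E\cap\Sigma_j)\le\Per(E)\qquad\text{for all }j.
\end{equation}
For $k>j$, let $\eta$ be the trapezoidal function that vanishes outside $[j,k+1]$ and equals $1$ on $[j+1,k]$. For a locally Lipschitz $u\ge0$, put
\[
\varphi:=\eta(F)\,u,\qquad\varphi_h(x):=\eta(F(x)+h)\min_{\overline B_h(x)}u .
\]
Then $\varphi_h\le\varphi\circ S_h$, so $S_h$ maps $\{\varphi_h>s\}$ into $\{\varphi>s\}$ for each $s>0$. Hence $\int\varphi_h\le\int\varphi$. For $h\le1$, the quotients $(\varphi_h-\varphi)/h$ are uniformly bounded and supported in a fixed compact set. Their lower limit as $h\downarrow0$ is at least $\eta'(F)u-\lip u$ almost everywhere. Fatou's lemma gives
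\[
\int_{\Sigma_j}u-\int_{\Sigma_k}u\le\int_X\lip u .
\]
Letting $u\to\chi_E$ and then $k\to\infty$ proves \eqref{eq:slab}.

Fix $\eps>0$, and choose $j_0$ with $\haus^N(\Sigma_j)\ge\mathfrak V-\eps$ for $j\ge j_0$. Let $E$ have finite volume and $\Per(E)\le\mathfrak V-2\eps$. By \eqref{eq:slab}, $\haus^N(\Sigma_j\setminus E)\ge\eps$ for $j\ge j_0$. Then \eqref{eq:relisop} on $B_j$ gives
\[
\eps\,\haus^N(E\cap\Sigma_j)\le C(N,D)\Per(E,2B_j).
\]
The balls $2B_j$ have bounded overlap, so summing yields $\haus^N(E)\le m(j_0)+C'(N,D)\mathfrak V/\eps$. Thus $I(V)\ge\mathfrak V-2\eps$ for all larger volumes $V$.
\end{proof}

\begin{proposition}\label{prop:volrigid}
Suppose that $m$ is affine on a half-line $[a,\infty)$. Then, for all large $t$, the set $\{F\ge t\}$ is isometric to $[0,\infty)\times\{F=t\}$, and $\{F=t\}=\partial\{F<t\}$ is $\CBB(0)$.
\end{proposition}

\begin{proof}
Subtracting a constant from $F$, we may assume $a=-1$.

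\smallskip
\emph{Step 1: the $F$-rays starting on $\{F=0\}$ cover $\{F>0\}$.} For $h>0$, let $Q_h$ be the set of all points $\sigma(h)$ with $\sigma$ an $F$-ray. It is closed, because $X$ is proper. For $t>-1$, the map $S_h$ sends $\{-1<F<t\}$ into $Q_h\cap\{h-1<F<t+h\}$, and these two slabs have equal volume. So the open set $\{F>h-1\}\setminus Q_h$ is null, hence empty. In particular $\{F=h\}\subset Q_h$, as claimed. It also follows that $\{F=h\}=\partial\{F<h\}$.

From now on $\sigma$ and $\tau$ are $F$-rays starting on $\{F=0\}$. Fix $h>0$. Both parts of Lemma \ref{lem:key}, applied in each variable, give
\[
\rho(\sigma(s),\tau(t))\le\rho(\sigma(s+h),\tau(t+h))\le(1+h)\,\rho(\sigma(s),\tau(t))\qquad\text{for }s,t\ge1 .
\]
Hence $S(\sigma(t)):=\sigma(t+h)$ is a well-defined, noncontracting, $(1+h)$-Lipschitz map of $U:=\{F>1\}$ onto $\{F>1+h\}$. It decreases the volume of no set and preserves that of each slab $\{1<F<t\}$. Taking complements in these slabs, we see that $S$ preserves $\haus^N$.

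\smallskip
\emph{Step 2: $\limsup_{y\to x}|S(x)S(y)|/|xy|\le1$ for almost every $x\in U$.} By \ref{F:BG}, we may assume that the volume ratio at $S(x)$ tends to $1$. Fix $\delta>0$. Suppose that $r:=|xy|>0$ is small and that $|S(x)S(y)|\ge(1+2\delta)r$. The balls $B_{(1+\delta)r}(S(x))$ and $B_{\delta r}(S(y))$ are disjoint and lie in $S(U)$. The $1$-Lipschitz map $S^{-1}$ sends both into $B_{(1+\delta)r}(x)$. It preserves volume, so \ref{F:BG} gives
\[
\haus^N\big(B_{(1+\delta)r}(S(x))\big)+v_0(\delta r)^N\le\omega_N(1+\delta)^Nr^N .
\]
This is impossible for small $r$, by the choice of $x$.

\smallskip
\emph{Step 3: conclusion.} Let $\mathcal N\subset U$ be a Borel null set outside which Step 2 holds. Put $t_1:=D+2$ and take $x,y\in\{F=t_1\}$, so that $|xy|\le D$. For $z\in B_1(y)$, choose measurably a constant speed geodesic $c_z\colon[0,1]\to X$ from $x$ to $z$. Its length is less than $D+1$, so it lies in $U$.

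By \eqref{eq:fan}, for each $\lambda\in(0,1]$ the set $\{z:c_z(\lambda)\in\mathcal N\}$ is a Lipschitz image of a subset of $\mathcal N$, and is therefore null. By Fubini's theorem, for almost every $z$ we have $c_z(\lambda)\notin\mathcal N$ for almost every $\lambda$. For such $z$, the Lipschitz curve $S\circ c_z$ has speed at most $|xz|$ almost everywhere, so $|S(x)S(z)|\le|xz|$. Letting $z\to y$ gives $|S(x)S(y)|=|xy|$.

Since $h$ was arbitrary, $\rho(\sigma(t),\tau(t))$ is constant for $t\ge t_1$. By monotonicity in each variable, $\rho(\sigma(s),\tau(t))$ is constant for $s,t\ge t_1$. That is,
\[
|\sigma(s)\tau(t)|^2=(s-t)^2+|\sigma(t_1)\tau(t_1)|^2\qquad\text{for }s,t\ge t_1 .
\]
With Step 1, this is the required product structure. For $t\ge t_1$ the level set $\{F=t\}$ is then a compact geodesic subspace of $X$, so it is $\CBB(0)$.
\end{proof}

\begin{theorem}\label{thm:rigid}
Conditions \textup{(1)--(3)} of Theorem \ref{thm:main} are equivalent, and they imply the description of large isoperimetric sets given there.
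\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). By \eqref{eq:balls}, $I$ is bounded. By Corollary \ref{cor:equiv}, either $X$ is a cylinder or we are in case (b) of Theorem \ref{thm:structure}. In the latter case, Proposition \ref{prop:profile} shows that the eventual value of $I$ is $\mathfrak V$. So for large $t$,
\[
\mathfrak V=I(m(t))\le\Per(\{F<t\})\le m_+'(t)\le\mathfrak V .
\]
Thus $A:=\{F<t\}$ is isoperimetric and $m$ is eventually affine. Proposition \ref{prop:volrigid} gives (2).

(2)$\Rightarrow$(3). A product of $\CBB(0)$ spaces is $\CBB(0)$.

(3)$\Rightarrow$(1), together with the description of minimizers. If $X=\R\times K$, every slab has perimeter at most $2\haus^{N-1}(K)$ by \eqref{eq:mink}. Proposition \ref{prop:cyl} then shows that, for large volumes, $I=2\haus^{N-1}(K)$ and the minimizers are exactly the slabs.

Otherwise, identify $X\setminus A$ with $[0,\infty)\times K$, where $K$ is a compact $\CBB(0)$ space isometric to $\partial A$. We first check that $\partial A$ corresponds to $\{0\}\times K$. Lemma \ref{lem:horo}, with base point $(0,z_0)$ and $p_i=(i,z_0)$, gives along a subsequence a height function $F$ with $F(t,z)=t$ on $X\setminus A$. The vertical half-lines are $F$-rays.

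Let $F(x)\ge0$. An $F$-ray from $x$ leaves the bounded set $A$, so it passes through some point $(T,z)$ with $T\ge F(x)$. The vertical $F$-ray from $(F(x),z)$ passes through the same point. By \eqref{eq:mono}, $x=(F(x),z)$. Hence $A=\{F<0\}$ and $\partial A\subset\{0\}\times K$. The last two spaces are isometric, so they coincide by \ref{F:self}. It follows that
\[
\{\dist(\cdot,A)<b\}=\{F<b\}\qquad\text{for all }b>0 .
\]

The set $\{F>0\}=(0,\infty)\times K$ is open in $X$, so $K$ has dimension $N-1$. Put $\area:=\haus^{N-1}(K)$. By \eqref{eq:mink}, each set $\{F<b\}$ with $b>0$ has perimeter at most $\area$, and these sets realize all large volumes.

Let $E$ be any set of large finite volume with $\Per(E)\le\area$. Since $A$ has finite volume, Proposition \ref{prop:cyl} applies to $E\cap\{F>0\}$. It gives $E\cap\{F>0\}=\{0<F<b\}$ for some $b>0$, and $\Per(E,\{F>0\})=\area$. So $\Per(E)=\area$, and the measure $\Per(E,\cdot)$ vanishes on $\{F\le0\}$ as well as on $\{0<F<b\}$. The open set $\{F<b\}$ is convex, hence connected, and therefore $E=\{F<b\}$ up to a null set. Thus $I=\area$ for all large volumes, and the minimizer exists, is unique, and has the stated form.
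\end{proof}

\appendix
\section{A calibration in cylinders}\label{app:cyl}

Let $K$ be a compact $\CBB(0)$ space of dimension $N-1\ge1$, and put $\area:=\haus^{N-1}(K)$. Applying \ref{F:P} to a ball equal to $K$, we find $c>0$ such that
\begin{equation}\label{eq:PK}
c\int_K|u-\bar u|\le\int_K\lip u
\end{equation}
for every Lipschitz function $u$ on $K$ with mean $\bar u$.

\begin{proposition}\label{prop:cyl}
Let $(J,\kappa)$ be either $(\R,2)$ or $((0,\infty),1)$. Suppose that a Borel set $E\subset J\times K$ satisfies
\[
(2\pi+2)\,\area/c\le\haus^N(E)<\infty,\qquad P:=\Per(E,J\times K)\le\kappa\area .
\]
Then $P=\kappa\area$, and $E=T\times K$ up to a null set, for a bounded interval $T$. If $J=(0,\infty)$, then $T=(0,b)$ for some $b>0$.
\end{proposition}

\begin{proof}
Let $e(t)$ be the $\haus^{N-1}$-measure of the slice of $E$ at height $t$, and put $w:=\min\{e,\area-e\}$. Let $\theta\colon J\to[-\frac\pi2,\frac\pi2]$ be Lipschitz, with $\theta(0^+)=0$ if $J=(0,\infty)$. We claim that
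\begin{equation}\label{eq:calib}
P\ge\int_J(\theta'e+cw)\cos\theta\de t .
\end{equation}

Let $u$ be locally Lipschitz on $J\times K$, and let $\lip_Ku$ be the slope of $u(t,\cdot)$. Suppose first that $\partial_tu$ is continuous. Take $z_n\to z$ realizing $\lip_Ku(t,z)$, and compute difference quotients between $(t,z)$ and $(t+s|zz_n|,z_n)$. Optimizing in $s\in\R$ gives
\[
\lip u\ge\sqrt{(\partial_tu)^2+(\lip_Ku)^2}\ge-\sin\theta\,\partial_tu+\cos\theta\,\lip_Ku .
\]
Multiply by a Lipschitz cutoff $\zeta\colon J\to[0,1]$ with compact support, integrate by parts in $t$, and use \eqref{eq:PK}. This gives
\[
\int_{J\times K}\lip u\ge\int_J\Big((\zeta\sin\theta)'\int_Ku(t,\cdot)+c\,\zeta\cos\theta\int_K|u(t,\cdot)-\bar u(t)|\Big)\de t .
\]
For general $u$, mollify in $t$ near the support of $\zeta$. This makes $\partial_tu$ continuous, and the slope of the mollification is at most the mollified slope. So the inequality holds for every locally Lipschitz $u$.

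Now let $u\to\chi_E$. For $u=\chi_E$, the last integral over $K$ equals $2e(\area-e)/\area$, which is at least $w$. Finally let $\zeta\uparrow1$ through trapezoidal functions. The term $\int\zeta'e\sin\theta$ tends to zero: at infinity because $e$ is integrable, and at a finite endpoint because $e\le\area$ and $\theta(0^+)=0$. This proves \eqref{eq:calib}.

Put $W:=\int_Jw$ and $T:=\{e>\area/2\}$. Then $\leb(T)<\infty$, $e=\area-w$ on $T$, and $e=w$ off $T$. Taking $\theta=0$ in \eqref{eq:calib} gives $W\le2\area/c$. Since $\haus^N(E)\le\area\,\leb(T)+W$, we get $\leb(T)\ge2\pi/c$.

For $\phi\in(0,\frac\pi2)$, choose
\[
\theta(t):=\kappa\phi\,\frac{\leb(T\cap(-\infty,t))}{\leb(T)}-(\kappa-1)\phi .
\]
Then $|\theta|\le\phi$ and $0\le\theta'\le c/2$, and $\theta'=0$ almost everywhere off $T$. Therefore
\[
\theta'e+cw=\area\theta'+(c-\theta')w\ge\area\theta'+cw/2 ,
\]
and \eqref{eq:calib} yields $P\ge\kappa\area\sin\phi+\frac12cW\cos\phi$. Taking the supremum over $\phi$, we obtain
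\[
P^2\ge(\kappa\area)^2+(cW/2)^2 .
\]
Hence $P=\kappa\area$ and $W=0$. The latter means that $E=T\times K$ up to a null set.

Now \eqref{eq:calib} with $\theta=\arcsin\psi$ gives $\int_T\psi'\le\kappa$ for every $\psi\in C^1_c(J)$ with $|\psi|<1$. So $\chi_T$ agrees almost everywhere with a step function having at most $\kappa$ jumps in $J$. Since $0<\leb(T)<\infty$, the set $T$ has the stated form.
\end{proof}

\end{document}
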